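\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{ques}{Question}
\newtheorem{lemm}[ques]{Lemma}
\newtheorem{prop}[ques]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[ques]{Remark}
\newtheoremstyle{para}{9pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[ques]{}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A parity argument for a decomposition question on tori]
{A parity argument for the decomposition question on tori of
Colliot-Th\'el\`ene and Sansuc}
\author{Claude}
\date{Autonomous unpublished manuscript}

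\begin{abstract}
Let $T$ be the $\QQ$-torus $(X_1^2-11Y_1^2)(X_2^2-3Y_2^2)(X_3^2-33Y_3^2)=1$.
By Hilbert reciprocity, the $3$-adic valuation of the middle factor is even on
$T(\QQ)$. It is zero on the maximal compact subgroup $T(\ZZ_3)$, and it takes
odd values on $T(\QQ_3)$. Hence $T(\ZZ_3)\,T(\QQ)\neq T(\QQ_3)$. From this
observation we obtain a short proof of Zidani's theorem on the failure of this
decomposition, for tori and for semisimple groups, over $\QQ$ and over
$\FF_p(t)$, including the exact value of the defect.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns a question of Bruhat and Tits, recorded by
Colliot-Th\'el\`ene and Sansuc.

\begin{ques}[{\cite[Remark 8.3]{CTS}}]\label{Q}
Given a torus $T$ over a global field $K$ and a finite place $v$, write
$T(K_v)^1$ for the maximal compact subgroup of $T(K_v)$. Must one have
$T(K)\,T(K_v)^1=T(K_v)$?
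\end{ques}

\begin{pp}[Context]
Colliot-Th\'el\`ene and Suresh \cite{CTSu} used a torus split by a biquadratic
extension to disprove a local variant of this equality and, over function
fields, a variant with several places. Oki \cite[Theorem 1.5]{Oki} answered
Question~\ref{Q} negatively over $\QQ$, at every prime $p$. His tori come from
abelian CM fields of degree divisible by $32$ (by $8$ if $p=2$), and his method
combines a study of local $R$-equivalence with the Chebotarev density theorem.

Zidani \cite[Propositions 14 and 16]{Zid} obtained counterexamples split by a
biquadratic extension, over $\QQ$ and over $\FF_p(t)$ for $p\equiv3\pmod 4$,
together with semisimple analogues, and showed that their defect is $\ZZ/2\ZZ$.
He first reduces the question to weak approximation, using flasque resolutions,
the theorems of Endo--Miyata and Steinberg, and exactness properties of the
Kottwitz morphism. He then computes the defect by Galois cohomology and the
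Brauer--Hasse--Noether theorem.
\end{pp}

We reprove both of Zidani's propositions in full, with the same places and
splitting fields (see Propositions~\ref{NF} and~\ref{FF}). Our groups are given
by equations, and the arithmetic input is Hilbert reciprocity, Hensel's lemma
and Hilbert's Theorem 90. His general intermediate results
\cite[Propositions 9 and 12]{Zid} are neither used nor reproved.

\begin{pp}[The Hilbert symbol]\label{Hilbert}
Suppose that $\operatorname{char}K\ne2$. For a place $w$ and
$r,c\in K_w^\times$, the symbol $(r,c)_w$ is $1$ if $r=\alpha^2-c\beta^2$ for
some $\alpha,\beta\in K_w$, and $-1$ otherwise. We use three classical facts
(see \cite[\S63 and \S71]{OM}).
\begin{itemize}
\item The symbol is multiplicative in each variable.
\item If $K_v(\sqrt c)/K_v$ is unramified of degree $2$, then
$(r,c)_v=(-1)^{v(r)}$.
\item (Reciprocity.) For $r,c\in K^\times$, one has $\prod_w(r,c)_w=1$.
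\end{itemize}
\end{pp}

\begin{pp}[The Kottwitz morphism]\label{Kottwitz}
Our answer to Question~\ref{Q} does not need this morphism, but its kernel
appears in Zidani's statements. Let $I$ be the inertia group of $K_v$. For a
connected reductive $K_v$-group $A$, with algebraic fundamental group
$\pi_1(A)$, it is a homomorphism $\kappa_A\colon A(K_v)\to\pi_1(A)_I$ with open
kernel $A(K_v)^0$. We only use the following basic properties (see
\cite[Section 7]{Kot} and \cite[Chapter 11]{KP}).
\begin{itemize}
\item It is functorial in $A$.
\item For $A=\PGL_n$, it sends the class of a matrix $M$ to
$v(\det M)\in\ZZ/n\ZZ$.
\item For a torus $A$, the module $\pi_1(A)$ is the cocharacter lattice $A_*$,
and $A(K_v)^1$ consists of the elements with torsion image in $(A_*)_I$.
\end{itemize}
\end{pp}

\begin{pp}[Strategy and outline]
We work with the torus
\[
(X_1^2-aY_1^2)(X_2^2-bY_2^2)(X_3^2-abY_3^2)=1
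\]
and the symbol $(X_2^2-bY_2^2,\,a)$. Both are taken from Colliot-Th\'el\`ene
\cite[Th\'eor\`eme 4.1]{CT}, who applies them to the Hasse principle. The local
computation in Lemma~\ref{global} is the one in \cite[Proposition 5.1(d)]{CT};
see also \cite[Exercise 5]{CF}. The observation made here is that, where $a$ is
a nonsquare unit in odd residue characteristic, this symbol is the parity of the
valuation of a \emph{character} of the torus. It is therefore trivial on compact
subgroups, and no reduction to weak approximation is required.

Section~\ref{S1} studies this parity; its first two lemmas already give the
failure of the decomposition. Section~\ref{S2} transfers the result to a
semisimple group through determinants, and then specializes to Zidani's two
biquadratic extensions.
\end{pp}

\section*{Notations}

We fix a global field $K$ of characteristic $\neq2$ and a finite place $v$ of
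odd residue characteristic, identified with its normalized valuation. We also
fix $a,b\in K^\times$ such that:
\begin{itemize}
\item[(H1)] $v(a)=0$, $a$ is not a square in $K_v$, and $v(b)$ is odd;
\item[(H2)] at each place $w\neq v$, one of $a$, $b$, $ab$ is a square in $K_w$.
\end{itemize}
Condition (H2) is automatic at a finite place of odd residue characteristic
where $a$ and $b$ are units, since the units then form only two square classes.
We write:
\begin{itemize}
\item $(a_1,a_2,a_3)=(a,b,ab)$, $K_i=K(\sqrt{a_i})$ and $L=K(\sqrt a,\sqrt b)$;
by (H1), each $K_i\otimes_KK_v$ is a field;
\item $y\mapsto\bar y$ and $N_i(y)=y\bar y$ for the conjugation and the norm of
$K_i/K$, also after base change;
\item $E=K_1\times K_2\times K_3$, with norm $N(x)=N_1(x_1)N_2(x_2)N_3(x_3)$;
\item $\overline{A(K)}$ for the closure of $A(K)$ in $A(K_v)$, when $A$ is an
algebraic $K$-group.
\end{itemize}

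\section{A few lemmas on a multinorm torus}\label{S1}

In this section we define the torus and determine the closure of its rational
points.

\begin{pp}[The torus and its parity map]
Let $T$ be the kernel of $N\colon R_{E/K}\GG_m\to\GG_m$. Over $L$ it is the
kernel of the product map $\GG_m^6\to\GG_m$, so it is a torus of dimension $5$
split over $L$. Consider the continuous homomorphism
\[
\eps_T\colon T(K_v)\longrightarrow\ZZ/2\ZZ,\qquad
x\longmapsto v(N_2(x_2))\bmod 2 .
\]
\end{pp}

\begin{lemm}\label{global}
The map $\eps_T$ vanishes on $T(K)$.
\end{lemm}

\begin{proof}
Let $x\in T(K)$ and $n_i=N_i(x_i)$. Then $n_1n_2n_3=1$, and $(n_i,a_i)_w=1$ for
all $i$ and $w$. For $w\ne v$, condition (H2) leaves three cases.
\begin{itemize}
\item If $a$ is a square in $K_w$, then $(n_2,a)_w=1$.
\item If $ab$ is a square in $K_w$, then $(n_2,a)_w=(n_2,b)_w=1$.
\item If $b$ is a square in $K_w$, then
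$(n_2,a)_w=(n_1,a)_w(n_3,a)_w=(n_1,a)_w(n_3,ab)_w=1$.
\end{itemize}
By reciprocity, $(-1)^{v(n_2)}=(n_2,a)_v=1$.
\end{proof}

\begin{lemm}\label{local}
The map $\eps_T$ vanishes on $T(K_v)^1$ and is surjective.
\end{lemm}

\begin{proof}
The image of $T(K_v)^1$ under $x\mapsto v(N_2(x_2))$ is a compact subgroup of
$\ZZ$, hence zero. Since $(a,a)_v=(-1)^{v(a)}=1$, there is
$x_1\in K_v(\sqrt a)$ of norm $a$. The element $x=(x_1,\sqrt b,1/\sqrt{ab})$
has norm $a\cdot(-b)\cdot(-ab)^{-1}=1$, so it lies in $T(K_v)$. Moreover
$v(N_2(x_2))=v(-b)$ is odd.
\end{proof}

These two lemmas prove that $T(K)\,T(K_v)^1\neq T(K_v)$. The next two provide
the sharper information contained in Zidani's statements.

\begin{lemm}\label{dense}
One has $\overline{T(K)}=\ker\eps_T$.
\end{lemm}

\begin{proof}
The kernel is closed, and it contains $T(K)$ by Lemma~\ref{global}. Conversely,
let $x\in\ker\eps_T$ and $n_i=N_i(x_i)$. Then $v(n_2)$ is even by assumption and
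$v(n_1)$ is even because $(n_1,a)_v=1$, so $v(n_3)$ is even too.

For $i=2,3$, write $n_i=\alpha^2-a_i\beta^2$. As $v(a_i)$ is odd and $v(n_i)$ is
even, we must have $v(\alpha^2)<v(a_i\beta^2)$. By Hensel's lemma, $n_i=r_i^2$
for some $r_i\in K_v^\times$. With $r_1=(r_2r_3)^{-1}$, we also have
$n_1=r_1^2$. Thus each $x_i/r_i$ has norm $1$, and Hilbert's Theorem 90 gives
$y_i\in K_v(\sqrt{a_i})^\times$ such that
\[
x=\Bigl(\frac1{r_2r_3}\,\frac{y_1}{\bar y_1},\;
r_2\,\frac{y_2}{\bar y_2},\; r_3\,\frac{y_3}{\bar y_3}\Bigr).
\]
Replace $r_2,r_3$ by nearby elements of $K^\times$, and each $y_i$ by a nearby
element of $K_i^\times$. The same formula then gives points of $T(K)$
arbitrarily close to $x$.
\end{proof}

\begin{lemm}\label{zero}
One has $T(K_v)^0=T(K_v)^1$.
\end{lemm}

\begin{proof}
Over the unramified extension $K_v(\sqrt a)$, the equation of $T$ becomes
$zz'N_2(x_2)N_3(x_3)=1$. Solving for $z'$ identifies $T$ with
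$\GG_m\times R_{K_2/K}\GG_m\times R_{K_3/K}\GG_m$ over this field. Hence $I$
permutes a basis of $T_*$, and $(T_*)_I$ is free. As in \cite{Zid}, the equality
follows from the last property in \S\ref{Kottwitz}.
\end{proof}

\section{The semisimple group and the examples}\label{S2}

We now build a semisimple group whose defect is read off from that of $T$, and
then check (H1) and (H2) in two cases. As in \cite{Zid}, where the idea is
attributed to Serre, the group is a central quotient of a Weil restriction of
special linear groups.

\begin{pp}[The semisimple group]\label{defG}
Set
\[
H=\{(g,s)\in R_{E/K}\GL_2\times\GG_m \mid N(\det g)=s^2\},\qquad G=H/Z,
\]
where $Z=R_{E/K}\GG_m$ is embedded centrally by
$\lambda\mapsto(\lambda\cdot\mathrm{id},N(\lambda))$. Write $g=(g_1,g_2,g_3)$.
The homomorphism
\[
H\longrightarrow T\times\GG_m,\qquad
(g,s)\longmapsto\bigl((s^{-1}\det g_1,\ \det g_2,\ \det g_3),\ s\bigr)
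\]
has kernel $S=R_{E/K}\SL_2$, and the matrices $\operatorname{diag}(*,1)$ provide
a section. Therefore
\begin{equation}\label{product}
H\cong S\rtimes(T\times\GG_m).
\end{equation}
In particular $G$ is smooth and connected, and $\dim G=\dim S$ because $Z$ and
$T\times\GG_m$ both have dimension $6$. As $S\cap Z$ is finite, $S\to G$ is a
central isogeny. Since $S_L\cong\SL_2^6$, the group $G$ is semisimple and split
over $L$.
\end{pp}

\begin{prop}\label{main}
For $A=T$ and for $A=G$, one has $\overline{A(K)}=A(K)\,A(K_v)^0$, and this is a
subgroup of index $2$ in $A(K_v)$.
\end{prop}

\begin{proof}
It suffices to find a surjective homomorphism $\eps_A\colon A(K_v)\to\ZZ/2\ZZ$
with kernel $\overline{A(K)}$ which vanishes on $A(K_v)^0$. Indeed, as
$A(K_v)^0$ is open, we then have
\[
\overline{A(K)}\subset A(K)\,A(K_v)^0\subset\ker\eps_A=\overline{A(K)}.
\]
For $A=T$, Lemmas~\ref{local}, \ref{dense} and~\ref{zero} show that $\eps_T$ has
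these properties.

For $A=G$, define $\eps_H(g,s)=v(N_2(\det g_2))\bmod2$ on $H(K_v)$. This is
$\eps_T$ applied to the factor $T$ in \eqref{product}, so it is surjective. The
group $K^\times$ is dense in $K_v^\times$, and $S(K)$ is dense in $S(K_v)$
because $\SL_2$ of a field is generated by elementary matrices. Hence
\eqref{product} and Lemma~\ref{dense} give $\overline{H(K)}=\ker\eps_H$.

By Hilbert's Theorem 90, $G(F)=H(F)/Z(F)$ for $F=K$ and $F=K_v$. Scalar
$2\times2$ matrices have square determinant, so $\eps_H$ descends to a
surjective homomorphism $\eps_G\colon G(K_v)\to\ZZ/2\ZZ$. The continuous map
$H(K_v)\to G(K_v)$ sends $H(K)$ onto $G(K)$ and $\ker\eps_H$ onto $\ker\eps_G$.
Thus $G(K)$ is a dense subgroup of $\ker\eps_G$.

It remains to see that $\eps_G$ vanishes on $G(K_v)^0$; its kernel is then open,
hence closed. Let $H$ act by $m\mapsto g_2\,m\,{}^t\bar g_2$ on the
$4$-dimensional $K$-space of hermitian $2\times2$ matrices over $K_2$. This
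linear map has determinant $(\det g_2)^2(\det\bar g_2)^2=N_2(\det g_2)^2$, and
$Z$ acts by scalars. We obtain a homomorphism $\rho\colon G\to\PGL_4$ with
\[
\kappa_{\PGL_4}(\rho(\gamma))=2\,\eps_G(\gamma)\in\ZZ/4\ZZ
\qquad\text{for all }\gamma\in G(K_v).
\]
If $\gamma\in G(K_v)^0$, the left side is zero by functoriality, so
$\eps_G(\gamma)=0$.
\end{proof}

\subsection{The example over the rational numbers}

\begin{prop}[{\cite[Proposition 14]{Zid}}]\label{NF}
Take $K=\QQ$, $v=3$ and $(a,b)=(11,3)$. The torus $T$ and the semisimple group
$G$ split over $\QQ(\sqrt3,\sqrt{11})$, one has $T(\QQ_3)^0=T(\QQ_3)^1$, and for
$A\in\{T,G\}$,
\[
A(\QQ_3)/\overline{A(\QQ)}=A(\QQ_3)/A(\QQ)\,A(\QQ_3)^0\cong\ZZ/2\ZZ .
\]
\end{prop}

\begin{proof}
Condition (H1) holds since $11\equiv-1\pmod3$. Condition (H2) needs checking only
at $\infty$, $2$ and $11$. There it follows from $3>0$, $33\equiv1\pmod8$ and
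$3\equiv5^2\pmod{11}$, respectively. Apply Lemma~\ref{zero} and
Proposition~\ref{main}.
\end{proof}

\begin{rema}
The same equation gives a negative answer to Question~\ref{Q} at every prime $p$,
which is the range covered by Oki's examples.

For odd $p$, Dirichlet's theorem gives a prime $\ell\equiv7\pmod8$ with
$\bigl(\frac{-\ell}{p}\bigr)=-1$. Take $(a,b)=(-\ell,-p)$, which satisfies (H1).
Then $ab>0$, $a\equiv1\pmod 8$, and
$\bigl(\frac{b}{\ell}\bigr)=-\bigl(\frac{p}{\ell}\bigr)
=-\bigl(\frac{-\ell}{p}\bigr)=1$, so (H2) holds.

For $p=2$, take $(a,b)=(-3,-2)$. Then (H1) holds, and so does (H2) since $ab>0$
and $b\equiv1\pmod 3$. Although the residue characteristic is even, the proofs of
Lemmas~\ref{global} and~\ref{local} apply unchanged, because
$\QQ_2(\sqrt{-3})/\QQ_2$ is unramified of degree $2$.
\end{rema}

\subsection{The example over a rational function field}

\begin{prop}[{\cite[Proposition 16]{Zid}}]\label{FF}
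Take $K=\FF_p(t)$ for a prime $p\equiv3\pmod4$, $K_v=\FF_p(\!(t^{-1})\!)$ and
$(a,b)=(t^{-1}-1,\,t)$. The torus $T$ and the semisimple group $G$ split over
$\FF_p(\sqrt t,\sqrt{1-t})$, one has $T(K_v)^0=T(K_v)^1$, and for
$A\in\{T,G\}$,
\[
A(K_v)/\overline{A(K)}=A(K_v)/A(K)\,A(K_v)^0\cong\ZZ/2\ZZ .
\]
\end{prop}

\begin{proof}
We have $v(b)=-1$, and $a$ reduces at $v$ to $-1$, which is not a square in
$\FF_p$. This gives (H1). Condition (H2) needs checking only at $t=0$ and $t=1$.
At the first place $ab=1-t$ reduces to $1$, and at the second $b=t$ reduces to
$1$, so these are local squares by Hensel's lemma. Apply Lemma~\ref{zero} and
Proposition~\ref{main}.
\end{proof}

\end{document}
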